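\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\labelenumi}{$(${\rm\roman{enumi}}$)$}
\def\g{\mathfrak g}
\def\n{\mathfrak n}
\def\f{\mathbf f}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ot{\otimes}
\def\lan{\langle}
\def\ran{\rangle}
\def\QQ{\mathbf Q}
\def\ZZ{\mathbf Z}
\def\cA{\mathcal A}
\def\Bv{B^{\vee}}
\def\mult{\operatorname{mult}}
\def\ch{\operatorname{ch}}
\def\Ker{\operatorname{Ker}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\centerline{\Large\bf Simplicity and an Uncertainty Inequality}
\vskip4pt
\centerline{\Large\bf for $q$-Boson Algebras}
\vskip18pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}
\vskip4pt
We study arbitrary modules over the $q$-boson Kashiwara algebra of a
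symmetrizable Kac-Moody algebra $\g$. We prove that this algebra (without its
Cartan part) is simple if and only if $\g$ has no component of finite type.
For every non-zero vector of every module we prove a sharp inequality for the
characters of its two orbits under the positive and the negative half, and we
determine when equality holds. In indefinite type we show that all non-zero
cyclic modules over the $q$-boson algebra, and all non-trivial cyclic modules
over $U_q(\g)$, have one and the same exponential growth rate.

\section{Introduction}

Kashiwara \cite{K} introduced the $q$-boson algebra as a $q$-analogue of the
Weyl algebra. Nakashima \cite{N} constructed its extremal projector. He deduced
that the category ${\cal O}(B)$ of upper bounded modules is semi-simple, and
that its simple objects are the Fock modules. This corresponds to the
description of the modules over the Weyl algebra which are supported at a point.

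The Weyl algebra has two further basic properties, and they concern {\it all}
of its modules. It is a simple ring, and by Bernstein's inequality \cite{Be}
no non-zero module grows more slowly than the Fock module. Both properties fail
for the $q$-boson algebra of $\mathfrak{sl}_2$, which has one-dimensional
modules. The extremal projector cannot decide what happens in general, since it
is an infinite sum which need not act outside ${\cal O}(B)$. In this paper we
show that the failure belongs to finite type.

Let $\Bv$ be the algebra generated by the $q$-bosons $e''_i,f_i$ $(i\in I)$,
and let $B^+$ and $B^-$ be its two halves. No weight, integrability or
finiteness condition is imposed on modules. There are three main results.

First, $\Bv$ {\it is simple if and only if $\g$ has no component of finite
type} (Theorem \ref{simple}). In that case every non-zero module is faithful,
and we obtain all the two-sided ideals of the full algebra $B_q(\g)$.

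Second, for every $\g$ and every non-zero vector $v$ of a $\Bv$-module,
$$
\Big(\sum_{\be\in Q_+}\dim(B^-_{-\be}v)\,e^{\be}\Big)
\Big(\sum_{\be\in Q_+}\dim(B^+_{\be}v)\,e^{\be}\Big)
\ \geq\ \prod_{\be>0}(1-e^{\be})^{-\mult\be}
$$
coefficient by coefficient. Equality holds exactly when $v$ is killed by the
augmentation ideal of a coideal subalgebra of $B^+$ and by the orthogonal of
this subalgebra in $B^-$ (Theorem \ref{unc}). For a highest weight vector the
inequality says that $B^-$ acts freely, which is the freeness of the simple
modules in \cite{N}. In affine type it implies that every non-zero module has
growth at least $\exp(c\sqrt n)$, as the Fock module does.

Third, let $\g$ be of indefinite type and let $\omega>1$ be the exponential
growth rate of $U_q^-(\g)$. Let $d_n(v)$ be the dimension of the space obtained
from $v$ by applying at most $n$ generators. Then
$$
\lim_{n\to\infty}d_n(v)^{1/n}=\omega
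$$
for every non-zero vector of every $\Bv$-module. The same holds for every vector
of every $U_q(\g)$-module, unless all $e_i$ and $f_i$ kill it
(Theorem \ref{growth}). So on the exponential scale a quantum group of
indefinite type has no non-trivial representation smaller than a Verma module.
We do not determine the subexponential factors in $d_n(v)$, nor the best
constant $c$ in affine type.

The theorem of \cite{N} was extended to more general algebras by Masuoka
\cite{M} and reproved by Fang \cite{F}, always for modules with a nilpotency
condition. In finite type $\Bv$ is an iterated Ore extension, and it is studied
from that point of view in \cite{GY}. The closest result to Theorem \ref{simple}
known to us is due to Biswal and Sierra \cite{BS}: the enveloping algebra of an
affine Lie algebra is simple at any non-zero level. Lemma \ref{poisson} uses
their device of bracketing with root vectors of very large height. Our reduction
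to an identity in $B^-$ follows Kharchenko's method for outer derivations
\cite{Kh,Mi}. Theorem \ref{unc} is an analogue of the uncertainty principle of
Donoho and Stark \cite{DS}, of which \cite{JLW} gives a version for
finite-dimensional Kac algebras. The slope conditions in Sect.~5 come from
Harder-Narasimhan theory \cite{R,TW,Ne}.

The paper is arranged as follows. Sect.~2 fixes the algebras, and Sect.~3
collects their bilinear forms and commutation relations. Sect.~4 proves the
uncertainty inequality. In Sect.~5 we construct root vectors for imaginary roots
and find the growth rate of modules. The last section treats simplicity.

\section{Quantum algebras and $q$-boson Kashiwara algebras}

Let $\g$ be a symmetrizable Kac-Moody algebra over $\QQ$. Its simple roots
$\al_i$ and simple coroots $h_i$ are linearly independent and are indexed by a
finite set $I$, and we put $\ell=|I|$. The invariant form is normalized so that
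$(\al_i,\al_i)\in2\ZZ_{>0}$. We fix a weight lattice $P$ containing the $\al_i$,
whose dual lattice $P^*$ contains the $h_i$. Put $Q=\oplus_i\ZZ\al_i$ and
$Q_+=\oplus_i\ZZ_{\geq0}\al_i$. We write $\ga\leq\be$ if $\be-\ga\in Q_+$, and
$|\be|$ for the height of $\be$. Put $\mult\be=\dim\g_\be$ and
$\n=\oplus_{\be>0}\g_{-\be}$.

The ground field is $\QQ(q)$, with $q$ transcendental. Let
$q_i=q^{(\al_i,\al_i)/2}$, and let $\f=\oplus_{\be\in Q_+}\f_\be$ be the algebra
generated by elements $\theta_i$ of degree $\al_i$ subject to the quantum Serre
relations.

The {\it $q$-boson Kashiwara algebra} $B=B_q(\g)$ has generators $e''_i,f_i$
$(i\in I)$ and $q^h$ $(h\in P^*)$. The $e''_i$ satisfy the quantum Serre
relations, and so do the $f_i$. The other relations are $q^0=1$,
$q^hq^{h'}=q^{h+h'}$ and
\begin{gather}
q^he''_iq^{-h}=q^{\lan h,\al_i\ran}e''_i,\qquad
q^hf_iq^{-h}=q^{-\lan h,\al_i\ran}f_i,\notag\\
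e''_if_j=q^{(\al_i,\al_j)}f_je''_i+\de_{ij}.\label{boson}
\end{gather}
The quantum algebra $U=U_q(\g)$ is defined in the same way, with $e_i$ in place
of $e''_i$ and with (\ref{boson}) replaced by
$$
[e_i,f_j]=\de_{ij}\frac{t_i-t_i^{-1}}{q_i-q_i^{-1}},\qquad t_i=q_i^{h_i}.
$$
For $\be=\sum m_i\al_i$ put $k_\be=\prod t_i^{m_i}$. Let $T$, $B^+$, $U^+$ and
$B^-=U^-$ be the subalgebras generated by the $q^h$, the $e''_i$, the $e_i$ and
the $f_i$ respectively. Let $\Bv$ be the subalgebra of $B$ generated by $B^+$
and $B^-$. It is $Q$-graded, with $e''_i$ of weight $\al_i$ and $f_i$ of weight
$-\al_i$. Every $B$-module is a $\Bv$-module by restriction.

Let $\cA$ be the localization of $\QQ[q]$ at $q=1$, and let $\f_{\cA}$ be the
$\cA$-subalgebra of $\f$ generated by the $\theta_i$. Its weight spaces are
lattices in those of $\f$. We use the following known facts.

\begin{pro}[{\cite[Sect.~3]{K}, \cite[Sect.~2]{N}, \cite[3.2, 33.1]{L}}]
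\label{basic}
\begin{enumerate}
\item
Sending $\theta_i$ to $e''_i$, $e_i$, $f_i$ gives isomorphisms $x\mapsto x''$,
$x^+$, $x^-$ from $\f$ onto $B^+$, $U^+$, $U^-$. Multiplication gives linear
isomorphisms
$$
B^-\ot B^+\cong\Bv,\qquad \Bv\ot T\cong B,\qquad U^-\ot T\ot U^+\cong U.
$$
The algebra $\Bv$ is defined by {\rm(\ref{boson})} and the Serre relations.
\item
We have $\f_{\cA}/(q-1)\f_{\cA}\cong U(\n)$, with $\theta_i$ going to the
Chevalley generator $f_i$. In particular
$$
\chi:=\sum_{\be\in Q_+}(\dim\f_\be)\,e^\be=\prod_{\be>0}(1-e^\be)^{-\mult\be}.
$$
\end{enumerate}
\end{pro}

By (ii), $\f$ and the ordinary tensor product algebra $\f\ot\f$ are domains.
For a homogeneous element $x$ of $\f$, or of one of its copies, $\nu(x)\in Q_+$
denotes its degree in $\f$. Thus $\nu(y)=\be$ for $y\in B^-_{-\be}$.
Inequalities between formal series are meant coefficientwise.

\section{Bilinear forms and commutation relations}

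For $\epsilon=\pm1$, give $\f\ot\f$ the twisted product
$$
(x_1\ot x_2)(y_1\ot y_2)=q^{\epsilon(\nu(x_2),\nu(y_1))}x_1y_1\ot x_2y_2.
$$

\begin{pro}[{\cite[1.2, 14.2.3]{L}}]\label{form}
There is a coassociative algebra homomorphism $r_\epsilon:\f\to\f\ot\f$ with
$r_\epsilon(\theta_i)=\theta_i\ot1+1\ot\theta_i$. There is a symmetric bilinear
form on $\f$, for which distinct weight spaces are orthogonal, such that
$$
(1,1)_\epsilon=1,\qquad(\theta_i,\theta_j)_\epsilon=\de_{ij},\qquad
(x,yy')_\epsilon=(r_\epsilon(x),y\ot y')_\epsilon.
$$
It satisfies $(x,x)_\epsilon\neq0$ for every non-zero $x\in\f_\be$.
\end{pro}

Our normalization differs from Lusztig's by a scalar on each $\f_\be$. The last
assertion follows from the existence of an almost orthonormal basis, since a
non-trivial sum of squares in $\QQ$ is non-zero. The two values of $\epsilon$
are exchanged by $q\mapsto q^{-1}$.

We transport $r_{-1}$ to $B^+$ and write it as $r(x)=\sum x_1\ot x_2$, with
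homogeneous $x_1,x_2$. The {\it Fock module} is $H=\Bv/\sum_i\Bv e''_i$. We
identify it with $B^-$, and we denote by $x\rhd y$ the action of $x\in B^+$ on
$y\in H$. Note that $x\rhd y=0$ unless $\nu(x)\leq\nu(y)$. If $\nu(x)=\nu(y)$,
then $x\rhd y$ is a scalar, which we denote by $\lan x,y\ran$. Put
$\lan x,y\ran=0$ if $\nu(x)\neq\nu(y)$, and put $\partial_i(y)=e''_i\rhd y$.
Clearly
\begin{equation}\label{adj}
\lan x',x\rhd y\ran=\lan x'x,y\ran .
\end{equation}

\begin{pro}\label{commB}
For homogeneous $x\in B^+$ and $y,y'\in B^-$ we have
\begin{align}
xy&=\sum q^{(\nu(x_2),\nu(y))}(x_1\rhd y)\,x_2,\label{comm}\\
\lan x,yy'\ran&=q^{(\nu(y'),\nu(y))}\sum\lan x_1,y\ran\lan x_2,y'\ran.
\label{pair}
\end{align}
There are constants $c_\be\neq0$ with $\lan x'',y^-\ran=c_\be(x,y)_{-1}$ for
$x,y\in\f_\be$. In particular $\lan\ ,\ \ran$ is non-degenerate on
$B^+_\be\times B^-_{-\be}$.
\end{pro}

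{\sl Proof.}
By (\ref{boson}) and induction on $|\nu(y)|$ we have
\begin{equation}\label{ey}
e''_iy=\partial_i(y)+q^{(\al_i,\nu(y))}ye''_i,
\end{equation}
which is (\ref{comm}) for $x=e''_i$. If (\ref{comm}) holds for $x$ and for $z$,
then
$$
xzy=\sum q^{(\nu(z_2),\nu(y))+(\nu(x_2),\nu(y)-\nu(z_1))}
(x_1z_1\rhd y)\,x_2z_2 ,
$$
which is (\ref{comm}) for $xz$. Letting (\ref{comm}) act on $y'\in H$ gives
(\ref{pair}). For $\be=\sum m_i\al_i$ let $c_\be$ be the power of $q$ with
exponent $\frac12\big((\be,\be)-\sum m_i(\al_i,\al_i)\big)$. Then $c_{\al_i}=1$
and $c_{\be+\ga}=q^{(\be,\ga)}c_\be c_\ga$. So the last formula follows from
(\ref{pair}) by induction on $|\be|$.\qed

In (\ref{comm}) one term is $q^{(\nu(x),\nu(y))}yx$. All the other terms have
smaller degree in both $B^-$ and $B^+$. Also, (\ref{ey}) gives
\begin{equation}\label{leib}
\partial_i(yy')=\partial_i(y)y'+q^{(\al_i,\nu(y))}y\,\partial_i(y').
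\end{equation}

The corresponding formula in $U$ expresses that $U$ is a quantum double.

\begin{pro}\label{commU}
Let $x,y\in\f$, and write $r_1(x)=\sum x_1\ot x_2$ and $r_1(y)=\sum y_1\ot y_2$.
For $\be=\sum m_i\al_i$ put $c'_\be=\prod_i(q_i^{-1}-q_i)^{-m_i}$. Then
\begin{equation}\label{double}
\sum c'_{\nu(x_1)}(x_1,y_2)_1\;y_1^-k_{\nu(y_2)}^{-1}x_2^+
=\sum c'_{\nu(x_2)}(x_2,y_1)_1\;x_1^+k_{\nu(x_2)}y_2^- .
\end{equation}
\end{pro}

{\sl Proof.}
Use the coproduct $\Delta(e_i)=e_i\ot1+t_i\ot e_i$,
$\Delta(f_i)=f_i\ot t_i^{-1}+1\ot f_i$. It satisfies
$$
\Delta(x^+)=\sum x_1^+k_{\nu(x_2)}\ot x_2^+,\qquad
\Delta(y^-)=\sum y_2^-\ot y_1^-k^{-1}_{\nu(y_2)}.
$$
The Drinfeld-Killing form (\cite{T}, \cite[Sect.~4]{N}) is given by
$$
\lan x^+k_\ga,y^-k_\de\ran_U=q^{-(\ga,\de)}c'_{\nu(x)}(x,y)_1 .
$$
It satisfies $\lan a,bb'\ran_U=\lan\Delta(a),b\ot b'\ran_U$ and
$\lan aa',b\ran_U=\lan a'\ot a,\Delta(b)\ran_U$. By these two rules the identity
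$$
\sum\lan a_{(1)},b_{(1)}\ran_U\,b_{(2)}a_{(2)}
=\sum a_{(1)}b_{(1)}\lan a_{(2)},b_{(2)}\ran_U
$$
is preserved under products in $a$ and in $b$. For $a=e_i,k_\ga$ and
$b=f_j,k_\de$ it is a defining relation of $U$. Hence it holds for $a=x^+$ and
$b=y^-$, and this is (\ref{double}).\qed

\section{The uncertainty inequality}

For a vector $v$ in a $\Bv$-module set
$$
\chi_v^{\pm}=\sum_{\be\in Q_+}\dim(B^{\pm}_{\pm\be}v)\,e^\be .
$$
By a {\it coideal subalgebra} we mean a graded subalgebra
$K=\oplus_\be K_\be$ of $B^+$, containing $1$, with $r(K)\subset B^+\ot K$. We
put $K_+=\oplus_{\be\neq0}K_\be$ and $\ch K=\sum(\dim K_\be)e^\be$, and we let
$K^\perp\subset B^-$ be the orthogonal of $K$.

\begin{thm}\label{unc}
Let $\g$ be any symmetrizable Kac-Moody algebra, and let $v$ be a non-zero
vector of a $\Bv$-module.
\begin{enumerate}
\item We have $\chi_v^-\,\chi_v^+\geq\chi$.
\item Equality holds if and only if $K_+v=K^\perp v=0$ for some coideal
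subalgebra $K$. In this case $\chi_v^-=\ch K$ and $\chi_v^+=\chi/\ch K$.
\item For every coideal subalgebra $K$ there is a $\Bv$-module with such a
vector.
\end{enumerate}
\end{thm}

For (ii) and (iii) we need a freeness lemma. It is known in much greater
generality \cite{M2}, and we include the short proof.

\begin{lem}\label{free}
Let $K$ be a coideal subalgebra. Then $B^+$ is a free right $K$-module, with a
homogeneous basis containing $1$. In particular the character of $B^+/B^+K_+$
is $\chi/\ch K$.
\end{lem}

{\sl Proof.}
Let $\pi:B^+\to B^+/B^+K_+$ be the projection. Choose homogeneous elements
$b_s$, one of them $1$, whose images form a basis. They generate $B^+$ over $K$,
by induction on the height. For homogeneous $b\in B^+$ and $k\in K$ the coideal
property gives
$$
(1\ot\pi)r(bk)=\sum q^{-(\nu(b_2),\nu(k))}\,b_1k\ot\pi(b_2).
$$
Suppose that $\sum b_sk_s=0$ is a non-trivial homogeneous relation. Let $n$ be
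the largest height of a $b_s$ with $k_s\neq0$. Apply $(1\ot\pi)r$ and take the
part whose second factor has height $n$. We obtain
$\sum_{|\nu(b_s)|=n}q^{-(\nu(b_s),\nu(k_s))}k_s\ot\pi(b_s)=0$, a
contradiction.\qed

{\sl Proof of Theorem \ref{unc}.}
(i) For $\ga\in Q_+$ put $A_\ga=\{y\in B^-_{-\ga}\,|\,yv=0\}$. Its orthogonal
$A_\ga^\perp\subset B^+_\ga$ has dimension $\dim(B^-_{-\ga}v)$. Fix $\be\in Q_+$,
and for $0\leq\de\leq\be$ define
$$
\phi_\de:B^+_\be\longrightarrow B^+_{\be-\de}\ot B^+_\de v,\qquad
\phi_\de(x)=\sum_{\nu(x_2)=\de}x_1\ot x_2v .
$$
List these $\de$ as $\de_1=\be,\de_2,\dots,\de_m=0$, with weakly decreasing
heights. Put $V_0=B^+_\be$ and $V_j=V_{j-1}\cap\Ker\phi_{\de_j}$. Since
$\phi_0(x)=x\ot v$, we have $V_m=0$. We claim that
\begin{equation}\label{key}
\phi_{\de_j}(V_{j-1})\subset A^\perp_{\be-\de_j}\ot B^+_{\de_j}v .
\end{equation}
Let $\de=\de_j$, $\ga=\be-\de$, $x\in V_{j-1}$ and $y\in A_\ga$. By (\ref{comm}),
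$$
0=xyv=\sum_{\de'}q^{(\de',\ga)}\sum_{\nu(x_2)=\de'}(x_1\rhd y)\,x_2v .
$$
The inner sum is the image of $\phi_{\de'}(x)$ under
$z\ot w\mapsto(z\rhd y)w$. It vanishes for reasons of weight unless
$\de'\geq\de$. If $\de'>\de$, then $\de'$ precedes $\de$ in the list, so that
$\phi_{\de'}(x)=0$. There remains
$\sum_{\nu(x_2)=\de}\lan x_1,y\ran x_2v=0$, which proves (\ref{key}).
Consequently
$$
\dim B^+_\be=\sum_j\dim V_{j-1}/V_j
\leq\sum_{\ga+\de=\be}\dim(B^-_{-\ga}v)\dim(B^+_\de v).
$$

(ii) If $K_+v=K^\perp v=0$, then $\chi_v^-\leq\ch K$, and
$\chi_v^+\leq\chi/\ch K$ by Lemma \ref{free}. By (i) both are equalities.

Conversely, suppose that equality holds in (i). Then all the inclusions
(\ref{key}) are equalities. Put
$$
K_\be=\{x\in B^+_\be\,|\,\phi_\de(x)=0\hbox{ for all }\de\neq0\},\qquad
K=\oplus_\be K_\be .
$$
The case $j=m$ of (\ref{key}) gives $K_\be=A_\be^\perp$, so $K^\perp v=0$. Since
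$\phi_\be(x)=1\ot xv$, we have $K_+v=0$. For homogeneous $x,z\in K$ and
$\de\neq0$, the vanishing of the $\phi_{\de'}(z)$ with $\de'\neq0$ gives
$$
\phi_\de(xz)=q^{-(\de,\nu(z))}\sum_{\nu(x_2)=\de}x_1z\ot x_2v=0 .
$$
So $K$ is a subalgebra. Finally, apply $1\ot\phi_\de$, $\de\neq0$, to a
bihomogeneous component of $r(x)$, where $x\in K_\be$. By coassociativity the
result is a component of $(r\ot1)\phi_\de(x)=0$. Thus $r(K)\subset B^+\ot K$.

(iii) By (\ref{comm}), $C=B^-K$ is a subalgebra of $\Bv$. The triangular shape
of (\ref{comm}) shows that the multiplication maps $K\ot B^-\to C$ and
$B^+\ot B^-\to\Bv$ are bijective. By Lemma \ref{free}, $\Bv$ is therefore a free
right $C$-module with a basis containing $1$. The subspace $K^\perp\subset H$ is
stable under $B^-$ by (\ref{pair}), and under $K$ by (\ref{adj}). It does not
contain $1$. Hence the vector $1\ot\bar1$ of $\Bv\ot_C(H/K^\perp)$ is non-zero.
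It is killed by $K_+$ and by $K^\perp$.\qed

{\sl Remark.}
The choice $K=B^+$ gives the highest weight vector of $H$. The choice $K=\QQ(q)$
gives a lowest weight vector. In finite type the coideal subalgebras are
parametrized by the Weyl group \cite{HS}.

\medskip

Let $F_n\subset\Bv$ be the span of the products of at most $n$ of the generators
$e''_i,f_i$. Put
$$
d_n(v)=\dim F_nv,\qquad a_n=\sum_{|\be|=n}\dim\f_\be,\qquad
m_n=\sum_{|\be|=n}\mult\be .
$$
Thus $\sum a_nt^n=\prod_{n\geq1}(1-t^n)^{-m_n}$. By (\ref{comm}) we have the
upper bound
\begin{equation}\label{upper}
d_n(v)\leq\sum_{k+l\leq n}a_ka_l .
\end{equation}

\begin{cor}\label{bern}
For every non-zero vector $v$ of a $\Bv$-module we have
$$
a_n\leq(n+1)^{2\ell-2}\sum_{k+l=n}d_k(v)d_l(v).
$$
If $\g$ is of affine type, there are $c_1,c_2>0$, depending only on $\g$, such
that $\exp(c_1\sqrt n)\leq d_n(v)\leq\exp(c_2\sqrt n)$ for all large $n$.
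\end{cor}

{\sl Proof.}
There are at most $(k+1)^{\ell-1}$ elements of $Q_+$ of height $k$. So the first
assertion follows from Theorem \ref{unc}(i). In affine type the $m_n$ are
positive and bounded. By the Hardy-Ramanujan estimate for partitions,
$\log a_n$ then lies between two positive multiples of $\sqrt n$ for large $n$.
Now use $a_n\leq(n+1)^{2\ell-1}d_n(v)^2$ and (\ref{upper}).\qed

\section{Root vectors and growth of modules}

For a vector $v$ of a $U$-module, define $d_n(v)$ as above, with the generators
$e_i,f_i$. Since $a_{k+l}\leq a_ka_l$, the limit
$$
\omega=\lim_{n\to\infty}a_n^{1/n}
$$
exists.

\begin{thm}\label{growth}
Let $\g$ be indecomposable of indefinite type. Then $\omega>1$, and
$\lim_{n\to\infty}d_n(v)^{1/n}=\omega$ in each of the following cases.
\begin{enumerate}
\item $v$ is a non-zero vector of a $\Bv$-module.
\item $v$ is a vector of a $U$-module which is not killed by all the $e_i$ and
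$f_i$.
\end{enumerate}
\end{thm}

The proof uses large spaces of elements which commute like a single pair of
generators. Let $\be$ be a positive root which is indivisible in $Q$. Choose a
linear form $\xi:Q\to\QQ$ with $\xi(\be)=0$ and $\xi(\ga)\neq0$ for
$0<\ga<\be$. Set
$$
D_\be=\sum_{0<\ga<\be,\ \xi(\ga)>0}\f_\ga\,\f_{\be-\ga}.
$$

\begin{lem}\label{codim}
The codimension of $D_\be$ in $\f_\be$ is $\mult\be$.
\end{lem}

{\sl Proof.}
For $\ga\in Q_+\setminus\{0\}$ define the slope $\mu(\ga)=\xi(\ga)/|\ga|$. Let
$D_\ga$ be the sum of the spaces $\f_{\ga'}\f_{\ga''}$ with $\ga'+\ga''=\ga$,
$\ga',\ga''\neq0$ and $\mu(\ga')>\mu(\ga'')$. For $\ga=\be$ this is the space
defined above. Choose a complement $W_\ga$ of $D_\ga$ in $\f_\ga$.

We claim that $\f_\ga$ is spanned by the products $W_{\ga_1}\cdots W_{\ga_k}$
with strictly decreasing slopes. To each of the finitely many sequences
$(\ga_1,\dots,\ga_k)$ of non-zero elements of $Q_+$ with sum $\ga$, attach the
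number
$$
\sum_{a<b}\big(\xi(\ga_a)|\ga_b|-\xi(\ga_b)|\ga_a|\big).
$$
We show that $\f_{\ga_1}\cdots\f_{\ga_k}$ lies in the span, by descending
induction on this number and then by induction on $k$. If
$\mu(\ga_a)\leq\mu(\ga_{a+1})$ for some $a$, merge the two terms. This lowers $k$
and does not lower the number. Otherwise write
$\f_{\ga_a}=W_{\ga_a}+D_{\ga_a}$ for each $a$. Every product containing some
$D_{\ga_a}$ is covered by sequences with a larger number. The claim follows, and
it gives
\begin{equation}\label{span}
\chi\leq\prod_{s\in\QQ}\Big(1+\sum_{\mu(\ga)=s}(\dim W_\ga)\,e^\ga\Big).
\end{equation}

Let $\n_s$ be the sum of the spaces $\g_{-\ga}$ of slope $s$. The space $D_\ga$
is the image of a multiplication map defined over $\cA$, and the rank of this
map cannot increase at $q=1$. Order a PBW basis of $U(\n)$ by decreasing slope.
A monomial of degree $\ga$ lies in the image of the specialized map unless all
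its factors have the slope $s=\mu(\ga)$. Hence
$\dim W_\ga\leq\dim U(\n_s)_{-\ga}$. The product of the characters of the
$U(\n_s)$ is $\chi$. So (\ref{span}) forces $\dim W_\ga=\dim U(\n_s)_{-\ga}$ for
all $\ga$. Finally $U(\n_0)_{-\be}=\g_{-\be}$ by the choice of $\xi$.\qed

Let $S^\epsilon_\be$ be the orthogonal of $D_\be$ in $\f_\be$ for
$(\ ,\ )_\epsilon$. It has dimension $\mult\be$. By the last assertion of
Proposition \ref{form}, the form is non-degenerate on it.

\begin{pro}\label{root}
We have
\begin{align}
x''y^--q^{(\be,\be)}y^-x''&=c_\be\,(x,y)_{-1}
&&\hbox{in $\Bv$, for }x,y\in S^{-1}_\be,\label{rootB}\\
x^+y^--y^-x^+&=c'_\be\,(x,y)_1\,(k_\be^{-1}-k_\be)
&&\hbox{in $U$, for }x,y\in S^1_\be.\label{rootU}
\end{align}
\end{pro}

{\sl Proof.}
Let $0<\ga<\be$. If $x\in S_\be^\epsilon$ and $\xi(\ga)>0$, then the component of
$r_\epsilon(x)$ in $\f_\ga\ot\f_{\be-\ga}$ is zero, by non-degeneracy.

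Consider the terms of (\ref{comm}) with $\nu(x_1)=\ga$. If $\xi(\ga)>0$, they are
absent. If $\xi(\ga)<0$, then $\f_{\be-\ga}\f_\ga\subset D_\be$, so
$B^+_\ga\rhd y^-=0$ by (\ref{adj}). Only the terms with $\nu(x_1)=0$ or $\be$
remain, and they give (\ref{rootB}).

On either side of (\ref{double}), a term with $\nu(x_1)=\ga$ can be non-zero only
if $\nu(y_1)=\be-\ga$. One of $\xi(\ga)$ and $\xi(\be-\ga)$ is positive, so these
terms vanish. What remains is
$$
y^-x^++c'_\be(x,y)_1k_\be^{-1}=x^+y^-+c'_\be(x,y)_1k_\be ,
$$
which is (\ref{rootU}).\qed

\begin{cor}\label{half}
Let $\be$ be an indivisible positive root. Let $v$ be a non-zero vector of a
$\Bv$-module, or a vector of a $U$-module with $k_\be^2v\neq v$. Then
$2d_{|\be|}(v)\geq\mult\be$.
\end{cor}

{\sl Proof.}
In the first case, (\ref{rootB}) shows that $\{x\,|\,x''v=0\}$ and
$\{y\,|\,y^-v=0\}$ are orthogonal subspaces of $S_\be^{-1}$. So their
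codimensions add up to at least $\mult\be$. Each codimension is at most
$d_{|\be|}(v)$. The second case follows in the same way from (\ref{rootU}).\qed

We also need roots of large multiplicity. We quote four facts from \cite{Kac},
for $\g$ indecomposable of indefinite type.
\begin{itemize}
\item There is a positive imaginary root $\al$ with $(\al,\al_i)<0$ for all $i$
(Theorem 5.6).
\item All the positive multiples of an imaginary root are roots
(Proposition 5.5).
\item If $\be$ is a positive root with $(\be,\be)<0$, then
$\oplus_{j\geq1}\g_{j\be}$ is a free Lie algebra on homogeneous generators, and
these include a basis of $\g_\be$ (Corollary 11.12).
\item Roots with $(\be,\be)\geq0$ have multiplicity at most $\ell$
(Propositions 5.1 and 5.7, Corollaries 7.4 and 8.3).
\end{itemize}

\begin{lem}\label{big}
We have $\omega>1$. For large $n$ there are indivisible positive roots $\be_n$
such that $|\be_n|\leq n-\sqrt n$ and $(\mult\be_n)^{1/n}\to\omega$.
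\end{lem}

{\sl Proof.}
The free Lie algebra $\oplus_{j\geq1}\g_{j\al}$ is infinite-dimensional, so it
has at least two generators. Hence $\omega>1$. For $0<t<1$ the product
$\prod(1-t^n)^{-m_n}$ converges if and only if $\sum m_nt^n$ does. Therefore
$\limsup m_n^{1/n}=\omega$.

Let $1<\omega'<\omega$. The number of weights of height $n$ is polynomially
bounded, so there is a positive root $\be$ with
$\mult\be>\max(\ell,\omega'^{\,|\be|})$. Then $(\be,\be)<0$, and Witt's formula
gives $m_{k|\be|}\geq(\mult\be)^k/2k$ for large $k$. Since $\n$ is generated in
height one, we have $m_{n+1}\leq\ell\,m_n$. These two inequalities give
$\liminf m_n^{1/n}\geq\omega'$. Thus $m_n^{1/n}\to\omega$.

Let $p_n$ be the largest prime not exceeding $n-\sqrt n$. By the prime number
theorem $p_n/n\to1$. Take for $\be_n$ a root of height $p_n$ with the largest
multiplicity. Then $(\mult\be_n)^{1/n}\to\omega$. The root $\be_n$ is indivisible
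because its height is prime and $p_n\al_i$ is not a root.\qed

{\sl Proof of Theorem \ref{growth}.}
In case (i) we have the bound (\ref{upper}). In case (ii) the same bound holds
with an extra factor $(2n+1)^\ell$, which counts the elements $k_\ga$ that can
occur. Hence $\limsup d_n(v)^{1/n}\leq\omega$ in both cases. In case (i),
Corollary \ref{half} and Lemma \ref{big} finish the proof.

In case (ii), suppose that $\liminf d_n(v)^{1/n}<\omega$. Then
$2d_n(v)<\mult\be_n$ for all $n$ in an infinite set $\cal N$. Let $M$ be the span
of all the monomials in the $e_i,f_i$ applied to $v$. For each $u\in M$ there is
a $k$ with $d_j(u)\leq d_{j+k}(v)$ for all $j$. Since $|\be_n|\leq n-\sqrt n$,
Corollary \ref{half} gives
\begin{equation}\label{kk}
k_{\be_n}^2u=u\qquad\hbox{for all large }n\in{\cal N}.
\end{equation}
We have $(\al,\be_n)<0$. So there is an $i$ such that $(\be_n,\al_i)\neq0$ for
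infinitely many $n\in\cal N$. Apply (\ref{kk}) to both $u$ and $e_iu$. This gives
$(q^{2(\be_n,\al_i)}-1)e_iu=0$ for large $n\in\cal N$. Thus $e_iM=0$, and likewise
$f_iM=0$.

It follows that $t_i^2$ acts on $M$ as the identity. The same argument, with
$t_i$ in place of $k_{\be_n}$, gives $e_jM=f_jM=0$ whenever
$(\al_i,\al_j)\neq0$. Since the Dynkin diagram is connected, all $e_j$ and $f_j$
kill $v$. This contradicts the hypothesis.\qed

{\sl Remark.}
Part (ii) also holds for $\g$ itself. In the proof one replaces (\ref{rootU}) by
the formula $[x,y]=(x|y)h_\be$ for $x\in\g_\be$ and $y\in\g_{-\be}$, where
$h_\be$ corresponds to $\be$ under the invariant form. Part (ii) has no analogue
in affine type, where loop modules have polynomial growth.

\section{Simplicity of $\Bv$}

Put $P_0^*=\{h\in P^*\,|\,\lan h,\al_i\ran=0\hbox{ for all }i\}$, and let $T_0$
be the span of the $q^h$ with $h\in P_0^*$. It is central in $B$.

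\begin{thm}\label{simple}
\begin{enumerate}
\item
The algebra $\Bv$ is simple if and only if $\g$ has no component of finite type.
In this case its center is $\QQ(q)$.
\item
If $\g$ has no component of finite type, then every two-sided ideal $J$ of $B$
is generated by $J\cap T_0$. In particular $B$ is simple if the simple roots span
$\QQ\ot P$.
\end{enumerate}
\end{thm}

In the next three statements, {\it $\g$ is indecomposable and
infinite-dimensional}. We give the symmetric algebra $S(\n)$ and its field of
fractions the usual Poisson bracket.

\begin{lem}\label{poisson}
Let $\Phi$ lie in the field of fractions of $S(\n)$. If $\{\Phi,a\}=0$ for all
$a\in\g_{-\be}$ with $|\be|\geq2$, then $\Phi\in\QQ$.
\end{lem}

{\sl Proof.}
For some $d\geq1$, the element $\Phi$ lies in the field $L$ generated by a
homogeneous basis $z_1,\dots,z_m$ of $\oplus_{0<|\be|\leq d}\,\g_{-\be}$. For
$a\in\g_{-\be}$ with $|\be|>d$ we have
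$$
\sum_j\frac{\partial\Phi}{\partial z_j}\,[z_j,a]=0 .
$$
The brackets are combinations of basis vectors of height greater than $d$, and
these are linearly independent over $L$. Suppose that $\Phi$ is not constant.
Apply to the coefficients a $\QQ$-linear form $L\to\QQ$ which does not kill all
the $\partial\Phi/\partial z_j$. We obtain a non-zero $z\in\n$ which commutes with
every $\g_{-\be}$ with $|\be|>d$.

The elements of $\g$ which commute with all but finitely many of the spaces
$\g_{-\be}$ $(\be>0)$ form an ideal, by the Jacobi identity. This ideal contains
the non-central element $z$. So it contains $[\g,\g]$, by
\cite[Proposition 1.7]{Kac}. Hence almost all $\g_{-\be}$ commute with all the
$e_i$, and they are zero by \cite[Lemma 1.5]{Kac}. This contradicts
$\dim\g=\infty$.\qed

\begin{lem}\label{gpi}
Let $x,y\in B^-$ be non-zero and homogeneous.
\begin{enumerate}
\item
Suppose that there are $i\in I$, $\lambda\in Q$ and $y'\in B^-$ such that
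$$
yax=q^{(\lambda,\nu(a))}xay'\qquad
\hbox{for all homogeneous }a\in\Ker\partial_i .
$$
Then $\nu(y)=\nu(x)$.
\item
If $yax=xay$ for all $a\in B^-$, then $y\in\QQ(q)x$.
\end{enumerate}
\end{lem}

{\sl Proof.}
We identify $B^-$ with $\f$, and we denote by a bar the reduction
$\f_{\cA}\to U(\n)$. By (\ref{leib}), $\partial_i$ preserves $\f_{\cA}$, and it
reduces to the derivation $\bar\partial_i$ of $U(\n)$ with
$\bar\partial_i(f_j)=\de_{ij}$. This derivation kills $\g_{-\be}$ for
$\be\neq\al_i$, so it is surjective by the PBW theorem. By Nakayama's lemma in
each weight, $\partial_i$ is surjective on $\f_{\cA}$. Hence every homogeneous
element of $\Ker\bar\partial_i$ lifts to a homogeneous element of
$\Ker\partial_i\cap\f_{\cA}$.

(i) Rescale $x$, and also the pair $(y,y')$, so that $x$ and $y$ lie in
$\f_{\cA}$ and have non-zero reductions. The case $a=1$ gives $yx=xy'$. As
$U(\n)$ is a domain, $y'$ also lies in $\f_{\cA}$ and has non-zero reduction. We
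obtain $\bar y\bar x=\bar x\bar y'$, and $\bar ya\bar x=\bar xa\bar y'$ for
$a\in\g_{-\be}$ with $|\be|\geq2$. Therefore
$$
[\bar y,a]\,\bar x=[\bar x,a]\,\bar y' .
$$
Let $X,Y,Y'\in S(\n)$ be the leading symbols of $\bar x,\bar y,\bar y'$ for the
PBW filtration. From $\bar y\bar x=\bar x\bar y'$ we get $Y=Y'$. The displayed
identity then gives $\{Y,a\}X=\{X,a\}Y$, that is, $\{Y/X,a\}=0$. By
Lemma \ref{poisson} we have $Y=cX$ with $c\in\QQ^\times$. In particular
$\nu(y)=\nu(x)$.

(ii) Normalize $x$ as above. By (i), the homogeneous solutions $y$ of $yax=xay$
form a subspace $V$ of $\f_{\nu(x)}$, and $x\in V$. The reduction $\bar V$ of
$V\cap\f_{\cA}$ has the same dimension as $V$. By the proof of (i), every
non-zero element of $\bar V$ has its leading symbol in $\QQ^\times X$. If
$\bar y\in\bar V$ has symbol $cX$, then $\bar y-c\bar x$ has smaller PBW degree
than $\bar x$, so it is zero. Thus $\dim V=1$.\qed

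\begin{pro}\label{graded}
The only non-zero $Q$-graded two-sided ideal of $\Bv$ is $\Bv$.
\end{pro}

{\sl Proof.}
The {\it order} of a non-zero element of $\Bv=B^-\ot B^+$ is the largest height
which occurs in its second factor. Let $J$ be a non-zero graded ideal. Let $n$ be
the least order of a non-zero homogeneous element of $J$.

Suppose that $n=0$, and take a non-zero homogeneous $x\in J\cap B^-$. By
(\ref{ey}), $J$ contains $B^+\rhd x$. This space contains $1$, because
$\lan\ ,\ \ran$ is non-degenerate. So it is enough to exclude the case $n>0$.

Suppose that $n>0$. Choose a homogeneous $z\in J$ of order $n$, and an expression
$$
z=\sum_{s=1}^mx_sb_s+(\hbox{terms of order}<n),
$$
with $x_s\in B^-$ and $b_s\in B^+$ homogeneous and $|\nu(b_s)|=n$, in such a way
that $m$ is as small as possible. Then the $x_s$ are linearly independent, and so
are the $b_s$. Write $x=x_1$ and $\be_s=\nu(b_s)$. For homogeneous $a\in B^-$ put
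$\ga=\nu(ax)$. The element $zax-q^{(\be_1,\ga)}xaz$ of $J$ is homogeneous. By
(\ref{comm}) its part of order $n$ is
$$
\sum_{s\geq2}\big(q^{(\be_s,\ga)}x_sax-q^{(\be_1,\ga)}xax_s\big)b_s .
$$
The minimality of $n$ and $m$ therefore gives
\begin{equation}\label{zax}
zax=q^{(\be_1,\ga)}xaz .
\end{equation}
In particular $x_sax=q^{(\be_1-\be_s,\ga)}xax_s$ for all $s$ and $a$.
Lemma \ref{gpi}(i) gives $\nu(x_s)=\nu(x)$. Hence $\be_s=\be_1$, since $z$ is
homogeneous. Now Lemma \ref{gpi}(ii) gives $x_s\in\QQ(q)x$. Thus $m=1$.

Write $b=b_1$ and $\be=\be_1$. We next compare the terms of order $n-1$ in
(\ref{zax}). Let $e''_i\ot b^{(i)}$ be the component of $r(b)$ in
$B^+_{\al_i}\ot B^+_{\be-\al_i}$. By (\ref{pair}) and non-degeneracy, there is an
$i$ with $b^{(i)}\neq0$. Choose a linear form $\psi$ on $B^+$ which vanishes on
all the weight spaces other than $B^+_{\be-\al_i}$ and satisfies
$\psi(b^{(i)})=1$. Put $y=(1\ot\psi)(z)\in B^-$. Either $y=0$, or $y$ is
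homogeneous with
\begin{equation}\label{nuy}
\nu(y)=\nu(x)-\al_i .
\end{equation}
Apply $1\ot\psi$ to (\ref{zax}). By (\ref{comm}) we obtain
$$
q^{(\be-\al_i,\ga)}\big(x\,\partial_i(ax)+yax\big)=q^{(\be,\ga)}xay .
$$
Put $y'=q^{(\al_i,\nu(x))}y-\partial_i(x)$. By (\ref{leib}) this identity becomes
\begin{equation}\label{final}
x\,\partial_i(a)\,x+yax=q^{(\al_i,\nu(a))}xay'
\qquad\hbox{for all homogeneous }a\in B^- .
\end{equation}
If $y\neq0$, restrict (\ref{final}) to $a\in\Ker\partial_i$. Then
Lemma \ref{gpi}(i) contradicts (\ref{nuy}). If $y=0$, then $a=1$ gives $y'=0$,
and $a=f_i$ gives $x^2=0$. This is impossible in the domain $B^-$.\qed

The next two lemmas do not assume that $\g$ is infinite-dimensional.

\begin{lem}\label{units}
For any $\g$, the units of $\Bv$ are the non-zero scalars.
\end{lem}

{\sl Proof.}
Order $Q_+\times Q_+$ by total height and then lexicographically. Each non-zero
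element of $\Bv=\oplus\,B^-_{-\ga}B^+_\de$ has a leading component for this
order. By (\ref{comm}), the leading component of a product is, up to a power of
$q$, the product of the leading components in the domain $\f\ot\f$. So the
leading degrees add, and a unit has leading degree $(0,0)$.\qed

\begin{lem}\label{finite}
If $\g\neq0$ is of finite type, then $\Bv$ is not simple.
\end{lem}

{\sl Proof.}
Let $w_0$ be the longest element of the Weyl group. For a dominant weight
$\lambda$, the algebra $U^-$ contains a non-zero quantum minor of weight
$w_0\lambda-\lambda$. It commutes with each $f_i$ up to the factor
$q^{\pm(\lambda+w_0\lambda,\al_i)}$ (see \cite{C} and \cite[Sect.~6]{Ki}). Taking
$\lambda=\rho$, we obtain a non-zero central element $D$ of $B^-$ with
$\nu(D)=2\rho$. In the domain $B^-[D^{-1}]$ put
$$
u_i=(1-q^{(\al_i,2\rho)})^{-1}D^{-1}\partial_i(D).
$$
Applying (\ref{leib}) to both sides of $Dy=yD$, we find that
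$$
u_iy=\partial_i(y)+q^{(\al_i,\nu(y))}yu_i\qquad(y\in B^-\hbox{ homogeneous}).
$$
So the proof of (\ref{comm}) applies to non-commutative polynomials in the $u_i$.
A Serre element $S$, of degree $\ga$ say, is primitive for the twisted coproduct
of the free algebra, and it acts as zero on $H$. Hence
$S(u)D=q^{(\ga,2\rho)}DS(u)$. As $D$ is central and $(\ga,2\rho)>0$, we get
$S(u)=0$.

Thus $e''_i\mapsto u_i$, $f_i\mapsto f_i$ defines a unital homomorphism
$\Bv\to B^-[D^{-1}]$. Its kernel contains the non-zero element
$(1-q^{(\al_i,2\rho)})De''_i-\partial_i(D)$.\qed

{\sl Proof of Theorem \ref{simple}.}
(i) First let $\g$ be indecomposable and infinite-dimensional. The homogeneous
components of a central element of $\Bv$ are central. A non-zero homogeneous
central element is a unit, by Proposition \ref{graded}. So the center is $\QQ(q)$,
by Lemma \ref{units}.

Let $J$ be a non-zero ideal. Take a non-zero $z\in J$ with the smallest number of
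homogeneous components, and let $z_\lambda$ be one of them, of weight $\lambda$.
By Proposition \ref{graded} we can write $1=\sum_ju_jz_\lambda w_j$, with $u_j$
and $w_j$ homogeneous and with weights adding up to $-\lambda$. The element
$z'=\sum_ju_jzw_j$ of $J$ has no more components than $z$, and its component of
weight zero is $1$. For homogeneous $u$, the commutator $[u,z']\in J$ has fewer
components, so it is zero. Hence $z'$ is central. It follows that $z'=1$ and
$J=\Bv$.

In general $\Bv$ is the tensor product of the algebras attached to the
indecomposable components of $\g$. A tensor product of central simple algebras is
central simple. A tensor product with a factor which is not simple is not simple.
So (i) follows from the case just treated and Lemma \ref{finite}.

(ii) Each $\Bv q^h$ is a simple $\Bv$-bimodule with endomorphism ring $\QQ(q)$.
The bimodules $\Bv q^h$ and $\Bv q^{h'}$ are isomorphic if and only if conjugation
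by $q^{h-h'}$ is an inner automorphism of $\Bv$. By Lemma \ref{units} this means
that $h-h'\in P_0^*$. Hence the isotypic components of $B$ are the spaces
$\Bv q^hT_0$, where $h$ runs over representatives of $P^*/P_0^*$. Any ideal $J$ is
a sub-bimodule, so it has the form $\oplus_h\Bv q^hJ_h$ with subspaces
$J_h\subset T_0$. Since $q^h$ is invertible, we have $J_h\subset J\cap T_0$.
Therefore $J=B\,(J\cap T_0)$.\qed

\end{document}
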